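\documentclass{llncs}

\usepackage{amsmath,amssymb}

\title{A Short Proof of the Face Density Threshold\\ for Random 0/1-Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Face Density Threshold for Random 0/1-Polytopes}
\institute{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\maketitle

\begin{abstract}
  Let $P$ be the convex hull of $n$ random vertices of the
  $d$-dimensional cube. Kaibel found, for every fixed $k\ge 1$, a
  number $\tau_k$ such that the expected number of $k$-faces of $P$,
  divided by $\binom{n}{k+1}$, tends to one if
  $n\le 2^{(\tau_k-\varepsilon)d}$ and to zero if
  $n\ge 2^{(\tau_k+\varepsilon)d}$. His proof rests on the halfspace
  estimates of Dyer, F\"uredi, and McDiarmid. We give a short proof
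  that needs only the separation theorem, Carath\'eodory's theorem,
  and Chebyshev's inequality.

  Both sides of the threshold come from one observation: given the
  barycenter of $k+1$ random cube vertices, each of them has
  independent coordinates. The argument is the same for all $k\ge1$,
  and it allows $\varepsilon$ to tend to zero as long as
  $\varepsilon\sqrt d\to\infty$.
\end{abstract}

% --------------------------------------------------
\section{Introduction and Results}
\label{sec:intro}
% --------------------------------------------------

Some of the best known 0/1-polytopes of combinatorial optimization
have very many faces of small dimension. In the cut polytope of a
complete graph, for instance, any three vertices form a face
(see~\cite{DL97}). Random 0/1-polytopes show how far such behaviour is
typical. For a polytope $P$ with $n\ge k+1$ vertices and $f_k(P)$
faces of dimension $k$, the relevant quantity is the \emph{$k$-face
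density}
$$
\varphi_k(P)\ :=\ f_k(P)\Big/\binom{n}{k+1}\ .
$$

Kaibel and Remshagen~\cite{KR03} proved that the expected $1$-face
density of a random 0/1-polytope in $\R^d$ drops from one to zero near
$n=2^{d/2}$. Babecki, Elling, and Ferber~\cite{BEF25} later gave a
combinatorial proof of this (for independently retained cube
vertices), based on the Kim--Vu concentration inequality.

The threshold for every fixed $k$ was determined by
Kaibel~\cite{Kai04}, and we know of no other proof for $k\ge 2$. He
first passes to the smallest face of the cube containing $k+1$ given
points. Below the threshold, he constructs a hyperplane through these
points and counts the cube vertices it cuts off, by means of
Stirling's formula and a constrained maximization. Above the
threshold, he invokes the main technical lemma of Dyer, F\"uredi, and
McDiarmid~\cite{DFM92}, a lower bound on the number of cube vertices
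in any halfspace containing a given point. Such \emph{depth}
estimates are still a standard tool for random polytopes (see,
e.g.,~\cite{BP26}).

Here we prove Kaibel's theorem without any depth estimate, without
estimating a binomial coefficient, and without a separate treatment of
the case $k=1$.

\subsection{Results}

Fix $k\ge 1$ and put $r:=k+1$. We write $[a]:=\{1,\dots,a\}$,
$V:=\{0,1\}^d$, and $Q:=[0,1]^d$. Logarithms are binary, and
$h(\xi):=-\xi\log\xi-(1-\xi)\log(1-\xi)$ is the entropy function, with
$h(0)=h(1)=0$. Let
$$
\tau\ =\ \tau_k\ :=\ 1-2^{-r}\sum_{a=0}^{r}\binom{r}{a}\,h\Big(\frac ar\Big)\ \ge\ 0\ .
$$
This is the number written as $1-(1-2^{-k})H_{k+1}$ in~\cite{Kai04};
for example, $\tau_1=\frac12$ and $\tau_2\approx 0.311$.

Let $n=n(d)$ be an integer with $r\le n\le 2^d$. All limits are for
$d\to\infty$, and \emph{with high probability} means with probability
$1-o(1)$. Draw an infinite sequence
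$$
S_1,\dots,S_r,\ X_1,X_2,\dots
$$
of independent, uniformly distributed points of $V$, and put
$S:=\{S_1,\dots,S_r\}$. Let $W_1$ consist of the first $n$
\emph{distinct} points of the sequence, and let $W_2$ be the set of
its first $n$ terms. Then $S\subseteq W_2\subseteq W_1$, and
$P_1:=\conv W_1$ and $P_2:=\conv W_2$ realize the two random models
of~\cite{Kai04}. By symmetry,
\begin{equation}
  \label{eq:sym}
  \text{given $S_1,\dots,S_r$, the set $W_1$ is uniform among the
  $n$-sets containing $S$.}
\end{equation}
A polytope counts as a face of itself.

\begin{theorem}
  \label{thm:simplex}
  Let $\varepsilon>0$, and let $P$ be either $P_1$ or $P_2$.
  \begin{enumerate}
  \item If $n\le 2^{(\tau-\varepsilon)d}$ for all $d$, then with high
    probability $\conv S$ is a $k$-dimensional face of $P$.
  \item If $n\ge 2^{(\tau+\varepsilon)d}$ for all $d$, then with high
    probability $P\cap\aff S$ is not a face of $P$.
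  \end{enumerate}
\end{theorem}

As in~\cite{Kai04}, the main theorem follows by counting.

\begin{theorem}[Kaibel]
  \label{thm:main}
  Let $k\ge1$ and $\varepsilon>0$, and let $P$ be the convex hull of a
  uniformly random $n(d)$-element subset of $\{0,1\}^d$. Then
  $$
  \Exp[\varphi_k(P)]\ =\
  \begin{cases}
    1-o(1) & \text{if $n(d)\le 2^{(\tau_k-\varepsilon)d}$ for all $d$,}\\
    o(1)   & \text{if $n(d)\ge 2^{(\tau_k+\varepsilon)d}$ for all $d$.}
  \end{cases}
  $$
\end{theorem}

\begin{proof}
  Condition on $|S|=r$, which holds with high probability.
  By~(\ref{eq:sym}), $W_1$ is then a uniform $n$-subset of $V$, and
  $S$ is a uniform $r$-subset of $W_1$. Different $r$-subsets of $W_1$
  have different convex hulls. Moreover, every $k$-face of $P_1$
  equals $P_1\cap\aff T$ for some $r$-subset $T$ of $W_1$. Hence
  \begin{multline*}
    \Prob\big[\conv S\text{ is a $k$-face of }P_1\,\big|\,|S|=r\big]
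    \ \le\ \Exp[\varphi_k(P)]\\
    \le\ \Prob\big[P_1\cap\aff S\text{ is a face of }P_1\,\big|\,|S|=r\big]\ ,
  \end{multline*}
  and Theorem~\ref{thm:simplex} applies. \qed
\end{proof}

\subsection{Overview of the proof of Theorem~\ref{thm:simplex}}

Section~\ref{sec:reduce} reduces the theorem to the question whether
$\conv S$ meets the convex hull of the other points. In
Section~\ref{sec:weights} we observe that, given the barycenter $b$ of
$S_1,\dots,S_r$, each $S_i$ is distributed according to the product
measure with mean $b$, and typically has mass about $2^{(\tau-1)d}$.
The vertices of at least about this mass are few and can be separated
from all others, which settles the case of small $n$. For large $n$ we
use Section~\ref{sec:member}: if $b$ lies outside the hull of a random
sample, then adding some $S_i$ brings the hull closer to $b$, but by
Carath\'eodory's theorem few vertices can do that.
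Section~\ref{sec:final} puts in the parameters.

Several ingredients are borrowed. The focus on the barycenter is
Kaibel's, and the affine function in Lemma~\ref{lem:cut} has, up to a
common factor, the coefficients of his shallow cut. Product measures
with a prescribed mean are the usual exponential tilts of large
deviation theory, and counting points by their mass is the typical set
argument of information theory. In the proof of
Lemma~\ref{lem:member}, Step~1 is the improvement step of nearest
point algorithms such as Wolfe's~\cite{Wol76}, and Step~2 is an
instance of the sampling lemma of G\"artner and Welzl~\cite{GW01},
which goes back to Clarkson~\cite{Cla95}. Hayakawa, Lyons, and
Oberhauser~\cite{HLO23} used nearest points and symmetry in a similar
way to bound membership probabilities in terms of depth. What seems to
be new is to let the $S_i$ themselves make the improvement, so that
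their conditional distribution takes the place of a depth estimate.

% --------------------------------------------------
\section{Reduction to a separation problem}
\label{sec:reduce}
% --------------------------------------------------

Let $b=(\beta_1,\dots,\beta_d):=\frac1r(S_1+\dots+S_r)$. The following
statement will be proved in Section~\ref{sec:final}.

\begin{proposition}
  \label{prop:sep}
  Let $\varepsilon>0$.
  \begin{enumerate}
  \item If $n\le 2^{(\tau-\varepsilon)d}$ for all $d$, then
    $\conv S\cap\conv(W_1\setminus S)=\varnothing$ with high
    probability.
  \item If $n\ge 2^{(\tau+\varepsilon)d}$ for all $d$, then
    $b\in\conv(W_2\setminus S)$ with high probability.
  \end{enumerate}
\end{proposition}

Let $A$ be the $r\times d$ matrix with rows $S_1,\dots,S_r$. Its
columns are independent and uniform in $\{0,1\}^r$. With probability
at least $1-r(1-2^{-r})^d$, all $r$ unit vectors occur among them.
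Since $S\subseteq W_2\subseteq W_1$ and $b\in\conv S$,
Theorem~\ref{thm:simplex} therefore follows from
Proposition~\ref{prop:sep} and the next lemma, a variant of the usual
face criterion~\cite[Exercise~3.1.1]{Gru03}.

\begin{lemma}
  \label{lem:face}
  Suppose that every unit vector is a column of $A$. Let
  $S\subseteq W\subseteq V$ and $P:=\conv W$. Then $P\cap\aff S$
  equals $\conv S$ and has dimension $k$. It is a face of $P$ if and
  only if $\conv S\cap\conv(W\setminus S)=\varnothing$.
\end{lemma}

\begin{proof}
  Each coefficient $\lambda_i$ of an affine combination
  $z=\sum_i\lambda_iS_i$ appears as a coordinate of $z$. Thus the
  $S_i$ are affinely independent, and $Q\cap\aff S=\conv S$. This
  proves the first claim. For the second we may assume $W\ne S$.

  If $\conv S$ is a face, some affine function is zero on $S$ and
  positive on the remaining vertices of $P$, which are the points of
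  $W\setminus S$. So the two hulls are disjoint. Conversely, if they
  are disjoint, then the compact convex set
  $\conv(W\setminus S)\subseteq Q$ misses $\aff S$, and some affine
  function separates these two sets strictly. Being bounded on one
  side on $\aff S$, it is constant there, so it exposes $\conv S$ as a
  face of $P$. \qed
\end{proof}

% --------------------------------------------------
\section{The product measure of the barycenter}
\label{sec:weights}
% --------------------------------------------------

For $x=(\xi_1,\dots,\xi_d)\in V$ define (with $0^0=1$)
$$
\mu_b(x)\ :=\ \prod_{j\in[d]}\beta_j^{\,\xi_j}(1-\beta_j)^{1-\xi_j}\ .
$$
Conditioning on $b$ fixes the number of ones in each column of $A$.
The columns stay independent, and in each of them all arrangements of
the ones are equally likely. Therefore
\begin{equation}
  \label{eq:law}
  \Prob[S_i=x\mid b]\ =\ \mu_b(x)
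  \qquad\text{for all $i\in[r]$ and $x\in V$.}
\end{equation}

\begin{lemma}
  \label{lem:typical}
  Let $\varepsilon>0$ and $t_\pm:=2^{(\tau-1\pm\varepsilon/3)d}$. With
  probability $1-O(\varepsilon^{-2}d^{-1})$, we have
  $t_-\le\mu_b(S_i)\le t_+$ for all $i\in[r]$.
\end{lemma}

\begin{proof}
  The number $\log\mu_b(S_i)$ is a sum of $d$ independent terms in
  $[-\log r,0]$. The $j$-th term is the logarithm of the fraction of
  entries in column $j$ of $A$ that agree with its $i$-th entry. Given
  $\beta_j$, this term has expectation $-h(\beta_j)$. As $r\beta_j$ is
  binomial with parameters $r$ and $\frac12$, its unconditional
  expectation is $\tau-1$. So $\log\mu_b(S_i)$ has mean $(\tau-1)d$
  and variance $O(d)$. Apply Chebyshev's inequality for each $i$. \qed
\end{proof}

\begin{lemma}
  \label{lem:cut}
  Let $t>0$ and $C:=\{x\in V:\mu_b(x)\ge t\}$. Then $|C|\le 1/t$ and
  $\conv C\cap\conv(V\setminus C)=\varnothing$.
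\end{lemma}

\begin{proof}
  The first claim holds because $\mu_b$ has total mass one. Let $F$ be
  the face of $Q$ given by $\xi_j=\beta_j$ for all $j$ with
  $\beta_j\in\{0,1\}$. Then $\mu_b$ vanishes on $V\setminus F$, and on
  $V\cap F$ its logarithm agrees with the affine function
  $$
  \ell(x)\ :=\ \sum_{j\,:\,0<\beta_j<1}
  \big(\xi_j\log\beta_j+(1-\xi_j)\log(1-\beta_j)\big)\ .
  $$
  Every $z\in\conv C$ thus lies in $F$ and satisfies
  $\ell(z)\ge\log t$. Since $F$ is a face of $Q$, every
  $z\in F\cap\conv(V\setminus C)$ is a convex combination of points of
  $F\cap(V\setminus C)$, and so satisfies $\ell(z)<\log t$. \qed
\end{proof}

% --------------------------------------------------
\section{Capturing the barycenter}
\label{sec:member}
% --------------------------------------------------

The next lemma replaces the results of~\cite{DFM92}. Distances are
Euclidean.

\begin{lemma}
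  \label{lem:member}
  Let $m\ge1$, $t>0$, and $X:=\{X_1,\dots,X_m\}$. Then
  $$
  \Prob\big[\,b\notin\conv X\text{ and }\mu_b(S_i)\le t
  \text{ for all }i\in[r]\,\big]
  \ \le\ r\,t\,2^d\,\frac{d+1}{m+1}\ .
  $$
\end{lemma}

\begin{proof}
  Consider the set of \emph{improving} vertices
  $$
  I\ :=\ \big\{y\in V\,:\,
  \dist\big(b,\conv(X\cup\{y\})\big)<\dist(b,\conv X)\big\}\ ,
  $$
  which depends only on $b$ and $X$.

  \smallskip
  \emph{Step 1: If $b\notin\conv X$, then some $S_i$ lies in $I$.}
  Let $p$ be the point of $\conv X$ nearest to $b$. The numbers
  $\langle S_i-p,\,b-p\rangle$, $i\in[r]$, have average $\|b-p\|^2>0$,
  so one of them is positive. For this $i$, a small step from $p$
  towards $S_i$ decreases the distance to $b$.

  \smallskip
  \emph{Step 2: $\Exp|I|\le 2^d(d+1)/(m+1)$.}
  Fix $b$, which is independent of the $X_l$. Call $l\in[m+1]$
  \emph{essential} if deleting $X_l$ from the list
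  $X_1,\dots,X_{m+1}$ increases the distance from $b$ to the convex
  hull of the list. By Carath\'eodory's theorem, the point of this
  hull nearest to $b$ is a convex combination of at most $d+1$ entries
  of the list, and the index of any other entry is not essential. All
  indices are equally likely to be essential. Hence
  $$
  2^{-d}\,\Exp|I|\ =\ \Prob[X_{m+1}\in I]
  \ =\ \Prob[\,m+1\text{ is essential}\,]\ \le\ \frac{d+1}{m+1}\ .
  $$

  \smallskip
  \emph{Step 3.}
  Since $X$ is independent of $S_1,\dots,S_r$,
  equation~(\ref{eq:law}) gives
  $$
  \Prob\big[S_i\in I\text{ and }\mu_b(S_i)\le t\,\big|\,b,X\big]
  \ =\sum_{y\in I\,:\,\mu_b(y)\le t}\mu_b(y)\ \le\ t\,|I|\ .
  $$
  Take expectations and sum over $i$. By Step~1, the probability in
  the lemma is at most $r\,t\,\Exp|I|$, and Step~2 completes the
  proof. \qed
\end{proof}

% --------------------------------------------------
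\section{Proof of the separation statement}
\label{sec:final}
% --------------------------------------------------

We now prove Proposition~\ref{prop:sep}, with $t_-$ and $t_+$ as in
Lemma~\ref{lem:typical}.

\subsection{The case $n\le 2^{(\tau-\varepsilon)d}$}

Let $C:=\{x\in V:\mu_b(x)\ge t_-\}$. By Lemma~\ref{lem:typical},
$S\subseteq C$ with high probability. Given $S_1,\dots,S_r$, the set
$C$ is fixed, and by~(\ref{eq:sym}) each vertex outside $S$ lies in
$W_1$ with probability $(n-|S|)/(2^d-|S|)\le n2^{-d}$. As
$|C|\le 1/t_-$, we get
$$
\Prob\big[(W_1\setminus S)\cap C\ne\varnothing\big]
\ \le\ n2^{-d}/t_-\ \le\ 2^{-2\varepsilon d/3}\ .
$$
So with high probability $S\subseteq C$ and
$W_1\setminus S\subseteq V\setminus C$. By Lemma~\ref{lem:cut}, the
convex hulls of $S$ and $W_1\setminus S$ are then disjoint.

\subsection{The case $n\ge 2^{(\tau+\varepsilon)d}$}

Let $m:=\lfloor 2^{(\tau+2\varepsilon/3)d}\rfloor$ and
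$X:=\{X_1,\dots,X_m\}$. We have $1\le m\le 2^{-\varepsilon d/3}n$.
Thus $m\le n-r$ for large $d$, so that $X\subseteq W_2$, and
$$
\Prob[X\cap S\ne\varnothing]\ \le\ rm2^{-d}\ \le\ r\,2^{-\varepsilon d/3}\ .
$$
Lemmas~\ref{lem:typical} and~\ref{lem:member} (with $t=t_+$) yield
$$
\Prob[b\notin\conv X]\ \le\
O(\varepsilon^{-2}d^{-1})+r(d+1)\,2^{-\varepsilon d/3}\ =\ o(1)\ .
$$
So with high probability $b\in\conv X\subseteq\conv(W_2\setminus S)$.
This proves Proposition~\ref{prop:sep}, and with it
Theorems~\ref{thm:simplex} and~\ref{thm:main}. \qed

\begin{remark}
  The implied constants above depend only on $k$. All error terms
  still tend to zero if $\varepsilon=\varepsilon(d)>0$ satisfies
  $\varepsilon\sqrt d\to\infty$, so both theorems hold for such
  $\varepsilon$ as well.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BEF25}
C.~Babecki, T.~Elling, and A.~Ferber.
Sharp threshold for cliques in random 0/1 polytope graphs.
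Preprint, arXiv:2507.03212, 2025.

\bibitem{BP26}
S.~Brazitikos and M.~Pafis.
Many facets in random polytopes from product and log-concave measures.
Preprint, arXiv:2608.26692, 2026.

\bibitem{Cla95}
K.~L. Clarkson.
Las Vegas algorithms for linear and integer programming when the
dimension is small.
\emph{J. ACM} 42:488--499, 1995.

\bibitem{DL97}
M.~M. Deza and M.~Laurent.
\emph{Geometry of Cuts and Metrics}.
Springer, 1997.

\bibitem{DFM92}
M.~E. Dyer, Z.~F\"uredi, and C.~McDiarmid.
Volumes spanned by random points in the hypercube.
\emph{Random Structures Algorithms} 3:91--106, 1992.

\bibitem{GW01}
B.~G\"artner and E.~Welzl.
A simple sampling lemma: analysis and applications in geometric
optimization.
\emph{Discrete Comput. Geom.} 25:569--590, 2001.

\bibitem{Gru03}
B.~Gr\"unbaum.
\emph{Convex Polytopes}, second edition.
Springer, 2003.

\bibitem{HLO23}
S.~Hayakawa, T.~Lyons, and H.~Oberhauser.
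Estimating the probability that a given vector is in the convex hull
of a random sample.
\emph{Probab. Theory Related Fields} 185:705--746, 2023.
arXiv:2101.04250.

\bibitem{Kai04}
V.~Kaibel.
Low-dimensional faces of random 0/1-polytopes.
In \emph{Proc. IPCO X}, LNCS 3064, pp.~401--415. Springer, 2004.
arXiv:math/0311393.

\bibitem{KR03}
V.~Kaibel and A.~Remshagen.
On the graph-density of random 0/1-polytopes.
In \emph{Proc. RANDOM 2003}, LNCS 2764, pp.~318--328. Springer, 2003.

\bibitem{Wol76}
P.~Wolfe.
Finding the nearest point in a polytope.
\emph{Math. Programming} 11:128--149, 1976.

\end{thebibliography}

\end{document}
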